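\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\MI}{\mathsf{I}}
\newcommand{\hd}{\mathsf{h}}
\newcommand{\Ent}{\mathsf{H}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\lt}{\tilde{l}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\mmse}{mmse}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Shannon Limits of Network Densification\\ with Limited Cooperation and Backhaul}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known limits of network densification assume that interference is treated as noise, and cooperation between base stations (BSs) is the remedy usually proposed. We determine how much cooperation is needed to escape these limits when all codes are allowed and the channel is static and perfectly known. We consider a Poisson downlink with multi-slope pathloss, in which each message may be shared over a distance $r$ and the BSs may run any interactive protocol whose backhaul traffic, measured as rate times distance, is at most $\tau$ per BS. Let $L$ be the largest of $r$, $\tau$ and the BS spacing. Let $\Gamma$ be the typical power received from within distance $L$, divided by the noise plus the power received from beyond. We prove that the capacity per cell is $\log(1+\Gamma)$ up to an additive term of order $\log(2+\log(1+\Gamma))$, and that it lies between two powers of $\Gamma$ when $\Gamma$ is small. The bounds are uniform in the density, the noise power, $r$ and $\tau$. In particular, if the near-field exponent is below the network dimension, linear growth of the area spectral efficiency is possible if and only if $r+\tau$ stays bounded away from zero. The converse rests on a dimension-free Fisher information inequality for sums of weak interferers.
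\end{abstract}

\begin{IEEEkeywords}
Network densification, capacity, base station cooperation, backhaul, interference alignment, Fisher information.
\end{IEEEkeywords}

\section{Introduction}

Adding base stations (BSs) is the most direct way to raise the throughput of a cellular network. It pays off as long as each new cell carries about as much traffic as the old ones, and this has mostly been studied through the signal-to-interference-plus-noise ratio (SINR). Under power-law pathloss the SINR becomes insensitive to the BS density \cite{ABG}. Under multi-slope pathloss it collapses when the near-field exponent $\beta_0$ is below the network dimension $d$ \cite{ZA}. Nguyen and Kountouris \cite{NK}, whose work is our starting point, treated general fading and separated a growth, a saturation and a deficit regime. They asked whether densification has a fundamental limit, and pointed to coordination between cells as a way to move it. AlAmmouri, Andrews and Baccelli \cite{AAB} later showed that the area spectral efficiency (ASE) reaches a plateau under bounded pathloss. They stressed that interference was treated as noise, and left joint transmission open.

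An SINR calculation does not bound the capacity. With interference alignment, every link of an arbitrarily large network keeps half of its degrees of freedom \cite{CJ}, even if the channel is constant \cite{MOMK}. With enough time variation, every link keeps half of its rate at any power \cite{NGJV}. The available upper bounds do not rule out such gains in a large static network. Lozano, Heath and Andrews \cite{LHA}, in the work closest to ours, argued that out-of-cluster interference caps the benefit of cooperation, and introduced the SINR of a cluster. Their bounds, like that of \cite{VK}, rely on a time-varying channel that is not known in advance. For known channels, the bounds of \cite{KNG} and \cite{LO} apply to single-symbol phase alignment and to vector space alignment, respectively. Tradeoffs with the backhaul load have been obtained for degrees of freedom \cite{KMK,BEV}, where the power tends to infinity before the network grows.

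In this work we bound the Shannon capacity itself. The channel is static and known everywhere, and coding, scheduling, power control and user association are unrestricted. Cooperation is limited by a message sharing range $r$ and a backhaul budget $\tau$. We show that the capacity per cell at density $\lambda$ is governed by the SINR of a cluster of size $L=\max(r,\tau,\lambda^{-1/d})$. This gives three regimes as $\lambda\to\infty$, for which we borrow the names used in \cite{NK}:
\begin{itemize}
\item \emph{Deficit regime}: If $\beta_0<d$ and $L\to0$, the capacity per cell vanishes. This holds even when the number of cooperating BSs tends to infinity.
\item \emph{Saturation regime}: The capacity per cell stays between positive constants if $\beta_0<d$ and $L$ is of constant order, or if $\beta_0>d$ and $L$ is of the order of the BS spacing.
\item \emph{Growth regime}: If $L$ is of larger order than this, the capacity per cell diverges, and we find it to first order. It grows at most logarithmically with $L$, whatever the transmit power.
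\end{itemize}

The main contribution is the converse. It must cover dependent inputs, arbitrary block lengths, and codes designed for the realized channel. We first show that many independent weak signals act as noise in the directions in which they are hard to estimate. Extra Gaussian noise can then be added to the receivers at little cost. Relative to this higher noise floor, nearer clusters become weak in turn. We repeat the argument from the far field inwards, and the costs form a geometric series.

Section~\ref{s:model} sets up the model, and Section~\ref{s:prel} collects the facts that we use. Section~\ref{s:main} states and discusses the results, and Section~\ref{s:concl} concludes. Proofs are in the Appendix.

\section{System Model}\label{s:model}

\subsection{Network Model}
BSs and users form independent Poisson point processes on $\R^d$ with intensities $\lambda\ge1$ and $\rho\lambda$, where $\rho\ge1$ is fixed. Every node has one antenna. The network consists of the nodes in the window $[0,R)^d$, and we let $R\to\infty$ with all other parameters fixed. Thus, as in \cite{ABG,ZA,AAB} and unlike \cite{NK}, links are not cut off at a fixed distance.

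\subsection{Propagation Model}
We assume that the pathloss $l$ is within constant factors of
\[
\lt(x)=\begin{cases}x^{\beta_0},&x\le1,\\ x^{\beta_\infty},&x\ge1,\end{cases}
\qquad \beta_0\ge0,\quad \beta_0\neq d,\quad \beta_\infty>d .
\]
This covers every multi-slope model with first exponent $\beta_0$ and last exponent $\beta_\infty$. With $\beta=\max(\beta_0,\beta_\infty)$, we have $\lt(x)\le\lt(tx)\le t^\beta\lt(x)$ for $t\ge1$.

The channel from BS $j$ to user $u$, at distance $x_{uj}$, is $h_{uj}=\sqrt{g_{uj}}\,e^{\mathrm{i}\theta_{uj}}$ with $g_{uj}=m_{uj}/l(x_{uj})$. All the variables $m_{uj}$ and $\theta_{uj}$ are independent of each other and of the positions. The phases are uniform, and the channel powers $m_{uj}$ have a common law with
\[
\E m^2<\infty,\qquad \E\log m>-\infty .
\]
Constant, Rayleigh, Nakagami, lognormal and composite Rayleigh-lognormal channel powers all qualify. The channel is drawn once and does not change. Over $T$ channel uses, user $u$ receives
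\[
Y_u=\sum_j h_{uj}X_j+Z_u\in\mathbb{C}^T ,
\]
where $\|X_j\|^2\le T$ and $Z_u$ is white circular Gaussian noise of power $W\in(0,1]$.

\subsection{User Association and Cooperation}
Each user $u$ requests a message $\omega_u$. The messages are independent and uniform on finite sets.

\begin{defn}
An \emph{$(r,\tau)$-code} of length $T$ has three stages.
\begin{enumerate}
\item Each message is handed, at no cost, to a set of BSs of diameter at most $r$ in the maximum norm. The sets may overlap and need not be near their users.
\item The BSs carry out a finite list of transfers, fixed in advance. In a transfer, one BS sends another a function of everything it knows so far. Sending one of $e^b$ symbols over a distance $x$ costs $bx$. The total cost is at most $\tau T$ times the number of BSs.
\item Each BS computes $X_j$ from what it knows, and each user estimates $\omega_u$ from $Y_u$.
\end{enumerate}
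The whole design may depend on all positions and channels, and common randomness is allowed.
\end{defn}

The case $r=\tau=0$ is the conventional network under any association rule. The first stage covers user-centric joint transmission, and the second covers conferencing and central processing with compressed fronthaul. The cost is the rate-distance product of \cite{GK}, so $\tau$ is a length. By \emph{fixed clusters of side $s$} we mean that space is tiled by cubes of side $s$, that each message is handed to the BSs of one cube, and that there are no transfers.

\subsection{Performance Metrics}
The sum capacity $C_{\rm sum}$ of a realization is the supremum of the sum rates, in nats per channel use, that are achievable with vanishing error probability. The \emph{capacity per cell} $\Cc$ is any limit point of $\E C_{\rm sum}/(\lambda R^d)$ as $R\to\infty$; our bounds hold for all of them. The ASE is $\lambda\Cc$.

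For $x\ge\lambda^{-1/d}$, define
\[
S(x)=\lambda\int_{\frac12\lambda^{-1/d}<\|y\|\le x}\frac{dy}{l(\|y\|)},\qquad
I(x)=\lambda\int_{\|y\|>x}\frac{dy}{l(\|y\|)},\qquad
\Gamma(x)=\frac{S(x)}{W+I(x)} .
\]
We call $\Gamma(x)$ the \emph{cluster SINR} at scale $x$.

\subsection{Notation}
The letters $C$, $\gamma$ and $\delta$ denote positive constants that depend only on $d$, $\rho$, $l$ and the law of $m$, and that may change between statements. We write $f\asymp g$ if $1/C\le f/g\le C$. Entropy, differential entropy and mutual information are $\Ent$, $\hd$ and $\MI$, and $\preceq$ is the semidefinite order. Direct integration gives
\begin{equation}\label{eq:SI}
S(x)\asymp\begin{cases}\lambda^{\beta_0/d},&\beta_0>d,\\ \lambda\min(x,1)^{d-\beta_0},&\beta_0<d,\end{cases}
\qquad
I(x)\asymp\begin{cases}\lambda,&\beta_0<d\text{ and }x<1,\\ \lambda x^d/\lt(x),&\text{otherwise}.\end{cases}
\end{equation}
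The function $\Gamma$ is increasing, and \eqref{eq:SI} implies
\begin{equation}\label{eq:growth}
\Gamma(\lambda^{-1/d})\le C,\qquad \Gamma(tx)\le Ct^\beta\,\Gamma(x)\quad(t\ge1).
\end{equation}

\section{Mathematical Preliminaries}\label{s:prel}

\subsection{Gaussian Observations}
Random vectors in this subsection are real and square integrable. We write $\mmse(X|V)=\Cov(X-\E[X|V])$. An \emph{observation of $X$ with precision $A\succeq0$} is $A^{1/2}X+N$, where $N$ is an independent standard Gaussian vector. Two such observations with independent noises are equivalent to one, and their precisions add.

\begin{lem}\label{lem:obs}
Let $N$ be standard Gaussian and independent of $(X,V)$. Then $\mmse(X|X+N)\preceq\Id$, and for every matrix $H$,
\[
\MI(X;HX+N\,|\,V)\le\tfrac12\log\det\big(\Id+H\mmse(X|V)H^\top\big)\le\tfrac12\tr\big(H\mmse(X|V)H^\top\big).
\]
\end{lem}
The first claim follows by using $X+N$ as an estimate of $X$. The second is the Gaussian maximum entropy bound.

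If $Y=U+Z$ with $Z$ standard Gaussian and independent of $U$, the Fisher information matrix of $Y$ is $J(Y)=\Cov(\E[Z|Y])$. In particular $0\preceq J(Y)\preceq\Id$. The matrix de Bruijn identity \cite{PV} and the decrease of $J$ under convolution \cite{Zam} give the following bound.

\begin{lem}\label{lem:deB}
If $Z'$ is an independent Gaussian vector with covariance $\Sigma$, then $0\le\hd(Y+Z')-\hd(Y)\le\frac12\tr(\Sigma J(Y))$.
\end{lem}

We also use Mehler's formula. If $Z,N'$ are independent standard Gaussian vectors, $N=\kappa Z+\sqrt{1-\kappa^2}N'$, and $f$ is a Hermite polynomial of total degree $p$, then $\E[f(N)|Z]=\kappa^pf(Z)$.

\subsection{Random Phases and Dirty Paper Coding}

\begin{lem}[Ullrich \cite{Ull}]\label{lem:Ull}
There is a universal constant $C$ such that, for complex vectors $v_j$ and independent uniform phases $\theta_j$,
\[
\E\log\Big\|\sum_je^{\mathrm{i}\theta_j}v_j\Big\|^2\ge\log\sum_j\|v_j\|^2-C .
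\]
\end{lem}

\begin{lem}[Dithered lattice precoding \cite{ESZ}]\label{lem:dpc}
Consider a complex channel with input power $P$, additive interference known to the encoder, and independent additive noise of power at most $\sigma^2$, not necessarily Gaussian. Dithered lattice strategies achieve every rate below $\log(1+P/\sigma^2)$, with a centered input that is independent of the known interference.
\end{lem}

\section{Main Results}\label{s:main}

\subsection{Problem Statement}
We address two questions.
\begin{itemize}
\item \emph{Can any coding scheme overcome the limits of densification predicted by the SINR?}
\item \emph{How much cooperation and backhaul does a given capacity per cell require?}
\end{itemize}

\subsection{Behavior of the Aggregate Interference}
A central limit theorem does not justify treating interference as noise. The block length may be far larger than the number of interferers, and a sum of lattice codewords is again a lattice point. The following inequality is our substitute. Its constants do not depend on the dimension.

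\begin{thm}\label{thm:fisher}
Let $U_0,U_1,\dots,U_k,Z$ be independent square integrable vectors in $\R^D$, with $Z$ standard Gaussian. Let $K_c=\mmse(U_c|U_c+Z)$ and $w_c\ge0$ for $1\le c\le k$. Then $Y=U_0+\sum_{c=1}^k\sqrt{w_c}\,U_c+Z$ satisfies
\[
\sum_{c=1}^k w_c\tr\big(J(Y)K_c\big)\le D\Big(1+\sum_{c=1}^k w_c^2\Big).
\]
\end{thm}
\begin{IEEEproof}See Appendix~\ref{a:fisher}.\end{IEEEproof}

For equal weights $w$, the average of $\tr(J(Y)K_c)/D$ is at most $1/(kw)+w$. This is small if the interferers are weak individually and strong together. Signal space then splits into two parts. Where the average of the $K_c$ is not small, the Fisher information is small, and by Lemma~\ref{lem:deB} extra noise costs little. Where that average is small, Lemma~\ref{lem:obs} shows that sharper observations of the inputs reveal little. Error covariances of undecodable codes have been studied in \cite{BS}. Orthogonal decompositions were used to bound the Fisher information of sums in \cite{ABBN}.

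Applying this alternative at every spatial scale gives the next result. It allows the messages within a cluster to be dependent, which is needed to treat the backhaul.

\begin{thm}\label{thm:cluster}
Tile $\R^d$ by cubes of side $s\ge\lambda^{-1/d}$, called clusters. There is a random variable $\Bc$, depending on the network and the tiling but not on the code, such that
\begin{equation}\label{eq:EB}
\limsup_{R\to\infty}\frac{\E\Bc}{\lambda R^d}\le\min\big\{\log(1+\Gamma(s))+C,\;C\,\Gamma(s)^\gamma\big\}
\end{equation}
uniformly in the position of the tiling, and such that the following holds for every $T$. Assign each user to an arbitrary cluster. Let the messages and the inputs $X=(X_j)$ take finitely many values, with $\|X_j\|^2\le T$. Suppose that the tuples formed by the inputs and messages of each cluster are independent across clusters. Then some Gaussian observation $V$ of $X$ satisfies
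\begin{equation}\label{eq:key}
\MI(X;V)+\sum_u\big[\MI(\omega_u;Y_u)-\MI(\omega_u;V)\big]\le T\Bc .
\end{equation}
\end{thm}
\begin{IEEEproof}See Appendices~\ref{a:cube} and \ref{a:cluster}.\end{IEEEproof}

\subsection{Capacity Scaling Law}
We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $\lambda\ge1$, $0<W\le1$ and $r,\tau\ge0$. Put $L=\max(r,\tau,\lambda^{-1/d})$ and $\Gamma=\Gamma(L)$. The capacity per cell of $(r,\tau)$-codes satisfies
\begin{equation}\label{eq:high}
\big|\,\Cc-\log(1+\Gamma)\,\big|\le C\log\big(2+\log(1+\Gamma)\big)
\end{equation}
and
\begin{equation}\label{eq:low}
\min(1,\Gamma)/C\le\Cc\le C\,\Gamma^\gamma .
\end{equation}
For fixed clusters of side $s\ge\lambda^{-1/d}$, the same holds with $\Gamma=\Gamma(s)$, and the right side of \eqref{eq:high} can be replaced by $C$.
\end{thm}
\begin{IEEEproof}See Appendices~\ref{a:conv} and \ref{a:ach}.\end{IEEEproof}

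The lower bounds use dirty paper coding inside fixed clusters and treat all other clusters as noise. Hence interference alignment, overlapping clusters and interactive protocols together improve on that architecture by at most the error term in \eqref{eq:high}. Table~\ref{tab} lists the values of $\Gamma$ given by \eqref{eq:SI}.

\begin{table}[!t]
\centering
\caption{Cluster SINR $\Gamma(L)$, up to Constant Factors.}\label{tab}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c||c|c}
\hline\hline
 & $L\le1$ & $L\ge1$\\ \hline\hline
$\beta_0<d$ & $L^{d-\beta_0}$ & $\min(L^{\beta_\infty-d},\ \lambda/W)$\\ \hline
$\beta_0>d$ & $(\lambda^{1/d}L)^{\beta_0-d}$ & $\min(\lambda^{\beta_0/d-1}L^{\beta_\infty-d},\ \lambda^{\beta_0/d}/W)$\\ \hline
\end{tabular}
\end{table}

\subsection{Network Performance Scaling Regimes}
The next two corollaries follow by inserting Table~\ref{tab} into Theorem~\ref{thm:main}.

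\begin{cor}\label{cor:regimes}
Let $\lambda\to\infty$, where $r$, $\tau$ and $W$ may depend on $\lambda$.
\begin{enumerate}
\item $\Cc\to0$ if and only if $\beta_0<d$ and $r+\tau\to0$.
\item $\Cc$ stays bounded away from $0$ and $\infty$ if and only if either $\beta_0<d$ and $r+\tau=\Theta(1)$, or $\beta_0>d$ and $r+\tau=O(\lambda^{-1/d})$.
\item $\Cc\to\infty$ if and only if either $\beta_0<d$ and $r+\tau\to\infty$, or $\beta_0>d$ and $\lambda^{1/d}(r+\tau)\to\infty$. In both cases $\Cc\sim\log\Gamma$.
\end{enumerate}
\end{cor}

Taking $r=\tau=0$ shows that the transition at $\beta_0=d$, found in \cite{ZA,NK} for the SINR, is also a transition of the capacity. For $\beta_0<d$ the ASE is then $O(\lambda^{1-\gamma(1-\beta_0/d)})$.

\subsection{Design Guidelines}
Bounded pathloss is the case $\beta_0=0$. By Corollary~\ref{cor:regimes}, an ASE that grows linearly then requires one of two things. Either messages are shared over a distance that does not shrink, so that the sharing range spans on the order of $\lambda$ BSs, or the backhaul cost per BS does not shrink. If backhaul links only join BSs at distance $O(\lambda^{-1/d})$, the second option means that a BS sends at least on the order of $\lambda^{1/d}$ nats per channel use, on average.

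Transmit power is no substitute for cooperation, even in the classical single-slope model.

\begin{cor}
Let $l(x)=x^\beta$ with $\beta>d$. Then
\[
\sup_W\,\Cc=(\beta-d)\log(\lambda^{1/d}L)+O\big(\log(2+\log(\lambda^{1/d}L))\big).
\]
For fixed clusters with $M\ge1$ BSs on average, $\sup_W\Cc=(\beta/d-1)\log M+O(1)$.
\end{cor}

Thus a large network with finite $r$ and $\tau$ has zero degrees of freedom per cell, although its channel is perfectly known. The range or backhaul needed for a given capacity per cell is exponential in that capacity. For $d=2$ and $\beta=4$, each doubling buys two bits per cell, to first order.

\section{Conclusions}\label{s:concl}
We have approximately characterized the capacity of a large static downlink as a function of its density, noise power, cooperation range and backhaul. Better codes cannot remove the limits of densification. Cooperation removes them when it reaches the distance from which most of the interference arrives. Some questions remain open:
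\begin{itemize}
\item The exponent $\gamma$ that we obtain is small. We identify the deficit regime exactly, but not the rate of decay within it. We also have not removed the doubly logarithmic term in \eqref{eq:high} for general codes.
\item The case $\beta_0=d$, the very heavy-tailed channel powers of \cite{NK}, feedback and relaying are not covered. The converse uses distant links, so it does not settle networks truncated at a fixed radius.
\item Some limit on time variation is necessary, since known and rapidly varying phases permit ergodic alignment \cite{NGJV}. We have treated only the static case.
\end{itemize}

\appendix

\subsection{Proof of Theorem~\ref{thm:fisher}}\label{a:fisher}
A term with $w_c>1$ contributes at most $w_cD\le w_c^2D$ to the left side, and its signal can be absorbed into $U_0$. So assume $\kappa_c:=\sqrt{w_c}\le1$ for all $c$.

Take new independent standard Gaussian vectors $N_c'$ and set
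\[
N_c=\kappa_cZ+\sqrt{1-\kappa_c^2}\,N_c',\qquad e_c=U_c-\E[U_c\,|\,U_c+N_c].
\]
Then $\Cov(e_c)=K_c$. The vector $Z-\kappa_cN_c$ is independent of $N_c$, so $Y$ equals $\kappa_c(U_c+N_c)$ plus a vector independent of $(U_c,N_c)$. Therefore
\begin{equation}\label{eq:ec}
\E[e_c|Y]=0\quad\text{for every }c .
\end{equation}

Since $e_c$ is orthogonal to all functions of $U_c+N_c$, we have $\E[e_cN_c^\top]=-\E[e_cU_c^\top]=-K_c$. Hence the Hermite expansion of $\E[e_c|N_c]$ has no constant term and has linear term $-K_cN_c$. As $U_c$ is independent of $(Z,N_c)$, we have $\E[e_c|Z]=\E[\E[e_c|N_c]\,|\,Z]$, and Mehler's formula gives
\[
\E[e_c|Z]=-\kappa_cK_cZ+e_c',\qquad \Cov(e_c')\preceq\kappa_c^4K_c .
\]
Let $e_c''=e_c-\E[e_c|Z]$, so that $\Cov(e_c'')\preceq K_c$. The $e_c$ are independent given $Z$. Thus the $e_c''$ are uncorrelated with each other and with all functions of $Z$.

Put $\Sigma=\sum_cw_cK_c$ and $\zeta=\sum_c\kappa_c(e_c'+e_c'')$. For $v\in\R^D$, the triangle and Cauchy--Schwarz inequalities give
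\[
v^\top\Cov(\zeta)v\le\Big(\sum_c\kappa_c^3\sqrt{v^\top K_cv}\Big)^2+v^\top\Sigma v\le\Big(1+\sum_cw_c^2\Big)v^\top\Sigma v .
\]
Now $\sum_c\kappa_ce_c=\zeta-\Sigma Z$, so \eqref{eq:ec} yields $\Sigma\,\E[Z|Y]=\E[\zeta|Y]$. It follows that
\[
\Sigma J(Y)\Sigma\preceq\Cov(\zeta)\preceq\Big(1+\sum_cw_c^2\Big)\Sigma .
\]
Multiplying on both sides by the pseudo-inverse of $\Sigma^{1/2}$ and taking the trace proves the theorem.

\subsection{The Interference in One Cube}\label{a:cube}
We work in the setting of Theorem~\ref{thm:cluster}. Identify $\mathbb{C}^T$ with $\R^D$, where $D=2T$, and multiply all signals by $\sqrt2$. The noise then has covariance $W\Id$, and $\|X_j\|^2\le D$. Nodes outside the window are given zero inputs and constant messages.

Let $X_c$ stack the inputs of cluster $c$, and define the real matrix $H_{uc}$ by $H_{uc}X_c=\sum_{j\in c}h_{uj}X_j$. Then $H_{uc}H_{uc}^\top=g_{uc}\Id$, where $g_{uc}=\sum_{j\in c}g_{uj}$. Let $c(u)$ be the cluster assigned to $u$, and let $\Psi_u=\sum_{c\ne c(u)}H_{uc}X_c$.

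Call a $D\times D$ matrix \emph{circular} if it commutes with multiplication by complex scalars. For a matrix $K$, let $K^\circ$ be the average of $OKO^\top$ over all multiplications $O$ by unit complex numbers; this matrix is circular. For a circular $A\succ0$, let $V_c(A)$ consist of observations with precision $A$ of all $X_j$, $j\in c$.

We distinguish \emph{case (a)}, where $\beta_0<d$ and $s<1$, from \emph{case (b)}, which is everything else. In case (a), let $x_0\in[1,2)$ be $s$ times a power of two. In case (b), let $x_0=s$. Put $\eta=(d-\beta_0)/(4d)$ if $\beta_0<d$ and $\eta=1/4$ otherwise. Let $M=\lambda s^d\ge1$, and for $i\ge0$ let
\[
x_i=2^ix_0,\qquad k_i=(x_i/s)^d,\qquad q_i=k_iM,\qquad G_i=\frac{M}{\lt(x_i)},\qquad \nu_i=k_i^{1-\eta}G_i .
\]
Choose nested tilings $\Qc_i$ by cubes of side $x_i$, each a union of $k_i$ clusters. Such a cube contains $q_i$ BSs on average. Beyond $x_0$ the exponents of $\lt$ exceed $d$, so $2^{d\eta}\le\nu_i/\nu_{i+1}\le2^\beta$.

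Given $Q\in\Qc_i$ and a circular $A\succ0$, let $K_c=\mmse((A^{1/2}X_j)_{j\in c}\,|\,V_c(A))\preceq\Id$, and let $K_j$ be its diagonal block for BS $j$. With $Z$ standard Gaussian, put
\begin{equation}\label{eq:KJ}
\bar K=\frac1{q_i}\sum_{j\in Q}K_j^\circ,\qquad J_u=J\big(\nu_{i+1}^{-1/2}A^{1/2}\Psi_u+Z\big).
\end{equation}

\begin{lem}\label{lem:cube}
There is a random variable $\xi_Q$, depending only on the nodes and channels in $Q$, with $\E\xi_Q\le Cq_ik_i^{-2\delta}$, such that
$\sum_{u\in Q}\tr(J_u\bar K)\le D\xi_Q$
for all $T$, all $A$, and all inputs and assignments allowed in Theorem~\ref{thm:cluster}.
\end{lem}

\begin{IEEEproof}
Drop the index $i$, and write $\nu=\nu_{i+1}\asymp k^{1-\eta}G$ and $B=k^{1/8}$. Let $n_{\rm u}$ and $n_{\rm b}$ count the users and BSs in $Q$. All sums below are over $Q$. Call a pair $(u,c)$ \emph{weak} if
\[
g_{uc}\le BG\quad\text{and}\quad\sum_{j\in c}g_{uj}^2\le B^2G^2/M .
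\]
Let $1_{uc}$ indicate this event, which does not involve the phases. Define the linear map $\Lc_{uc}(K)=1_{uc}H_{uc}KH_{uc}^\top$.

\emph{Step 1: The Fisher inequality.} Fix $u$. For $g_{uc}>0$, let $U_c=g_{uc}^{-1/2}A^{1/2}H_{uc}X_c$. Since $A$ is circular, $g_{uc}^{-1/2}H_{uc}V_c(A)$ equals $U_c$ plus standard Gaussian noise. This is a function of $V_c(A)$, so
$\mmse(U_c|U_c+Z)\succeq g_{uc}^{-1}H_{uc}K_cH_{uc}^\top$.
Apply Theorem~\ref{thm:fisher} to the weak clusters $c\neq c(u)$, with $w_c=g_{uc}/\nu$ and with all other interference in $U_0$. The cluster $c(u)$ adds at most $DBG$ to the sum below. Hence
\begin{equation}\label{eq:s1}
\sum_c\tr\big(J_u\Lc_{uc}(K_c)\big)\le D\big(\nu+kB^2G^2/\nu+BG\big).
\end{equation}

\emph{Step 2: The mean map.} Let $\E'$ denote expectation given the positions, and let $\bar\Lc_{uc}=\E'\Lc_{uc}$. Averaging over the phases gives $\bar\Lc_{uc}(K_c)=\sum_{j\in c}\E'[g_{uj}1_{uc}]K_j^\circ$. Choose $\mu\asymp G/M$ such that $1/l(x_{uj})\ge\mu$ throughout $Q$, and let $b_{uj}=\E'[m_{uj}(1-1_{uc})]$ for $j\in c$. Then
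\begin{equation}\label{eq:s2}
\sum_c\tr\big(J_u\bar\Lc_{uc}(K_c)\big)\ge\mu q\,(\E m)\tr(J_u\bar K)-\mu D\sum_jb_{uj}.
\end{equation}
To bound the last term, fix the position of $u$ and let $y=B^{-1/(2\beta)}$. At most $C(y^dk+1)$ clusters lie within distance $yx$ of $u$. Every other cluster has $\E g_{uc}\le Cy^{-\beta}G$ and $\E\sum_{j\in c}g_{uj}^2\le Cy^{-2\beta}G^2/M$. By Markov's inequality it fails to be weak with probability at most $CB^{-1/2}$. Since $\E(\sum_{j\in c}m_{uj})^2\le CM^2$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:bad}
\E\sum_{u,j}b_{uj}\le Cq^2\big(B^{-d/(2\beta)}+k^{-1}+B^{-1/4}\big).
\end{equation}

\emph{Step 3: The fluctuation.} The matrices $K_c$ and $J_u$ depend on the channel, so we need a bound that is uniform in them. Let $\Delta_{uc}=\Lc_{uc}-\bar\Lc_{uc}$. Let $\Delta$ be the operator $(K_c)_c\mapsto(\sum_c\Delta_{uc}K_c)_u$, with Frobenius norms on both sides. As $\sum_u\|J_u\|_F^2\le n_{\rm u}D$ and $\sum_c\|K_c\|_F^2\le n_{\rm b}D$,
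\begin{equation}\label{eq:s3}
\Big|\sum_{u,c}\tr\big(J_u\Delta_{uc}K_c\big)\Big|\le D\sqrt{n_{\rm u}n_{\rm b}}\,\|\Delta\| .
\end{equation}
Because the channel is static, $\Delta$ acts separately and identically on the $T^2$ pairs of time indices. Its norm therefore does not depend on $T$, and we compute it for $T=1$.

The diagonal blocks of $\Delta\Delta^*$ have norm at most $k(2BG)^2$. For $u\ne v$, the block is $\sum_c\Delta_{uc}\Delta_{vc}^*$, whose terms are independent and centered given the positions. Centering each of the two independent factors does not increase the second moment, so $\E'\|\Delta_{uc}\Delta_{vc}^*\|_F^2\le\E'\|\Lc_{uc}\Lc_{vc}^*\|_F^2$. The map $\Lc_{uc}\Lc_{vc}^*$ on $\R^{2\times2}$ is an isometry multiplied by $1_{uc}1_{vc}|\sum_{j\in c}h_{uj}\bar h_{vj}|^2$. If both pairs are weak, the phase average of $|\sum_{j\in c}h_{uj}\bar h_{vj}|^4$ is at most
\[
2\Big(\sum_{j\in c}g_{uj}g_{vj}\Big)^2\le2B^4G^4/M^2 .
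\]
Bounding the off-diagonal part of $\Delta\Delta^*$ by its Frobenius norm, and using $\E n_{\rm u}=\rho kM$, we obtain
\begin{equation}\label{eq:Delta}
\E\|\Delta\|^2\le4kB^2G^2+\sqrt{8k}\,B^2G^2\,\E n_{\rm u}/M\le Ck^{3/2}B^2G^2 .
\end{equation}

By \eqref{eq:s1}, \eqref{eq:s2} and \eqref{eq:s3}, we may take
\[
\xi_Q=\frac{n_{\rm u}(\nu+kB^2G^2/\nu+BG)+\mu\sum_{u,j}b_{uj}+\sqrt{n_{\rm u}n_{\rm b}}\,\|\Delta\|}{\mu q\,\E m}.
\]
Here $\mu q\asymp kG$ and $\E[n_{\rm u}n_{\rm b}]=\rho q^2$. So \eqref{eq:bad} and \eqref{eq:Delta} give
\[
\E\xi_Q\le Cq\big(k^{-\eta}+B^2k^{\eta-1}+B^{-d/(2\beta)}+B^{-1/4}+Bk^{-1/4}\big).
\]
Since $\eta\le1/4$ and $B=k^{1/8}$, every term in parentheses is a negative power of $k$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:cluster}}\label{a:cluster}
Fix $n$ such that $\nu_n\le W\min(1,\Gamma(s))$. Enlarge the window to a union of cubes of $\Qc_n$. This multiplies its volume by $1+o(1)$ as $R\to\infty$, uniformly in the position of the tiling.

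\emph{Step 1: Raising the noise.} We construct circular matrices $A_n\preceq A_{n-1}\preceq\dots\preceq A_0$ that depend on location, with $A_i$ constant on each cube of $\Qc_i$. We write $\Sigma_i=\nu_iA_i^{-1}$. Start with $A_n=(\nu_n/W)\Id$, so that $\Sigma_n$ is the covariance of the thermal noise.

Let $i<n$ and $Q\in\Qc_i$. Let $A$ be the value of $A_{i+1}$ on $Q$, and define $\bar K$ and $J_u$ by \eqref{eq:KJ}. Put $a=\nu_i/\nu_{i+1}-1\in(0,C]$ and $\varepsilon_i=k_i^{-\delta}$. Let $\Pi$ be the spectral projector of $\bar K$ on $[0,\varepsilon_i]$, which is circular. On $Q$ we set
\[
A_i=A^{1/2}(\Id+a\Pi)A^{1/2},\qquad\text{so that}\qquad
\Sigma_i=\Sigma_{i+1}+a\nu_{i+1}A^{-1/2}(\Id-\Pi)A^{-1/2}.
\]
By Lemma~\ref{lem:obs}, the sharper observations reveal
\begin{equation}\label{eq:c1}
\sum_{c\subset Q}\big[\MI(X_c;V_c(A_i))-\MI(X_c;V_c(A_{i+1}))\big]\le\frac a2\sum_{j\in Q}\tr(\Pi K_j)=\frac{aq_i}2\tr(\Pi\bar K)\le CTq_i\varepsilon_i .
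\end{equation}
Let $Z_{u,i}$ be independent Gaussian noise whose covariance is the value of $\Sigma_i$ at $u$. Since $\Id-\Pi\preceq\bar K/\varepsilon_i$, Lemmas~\ref{lem:deB} and \ref{lem:cube} give
\begin{equation}\label{eq:c2}
\sum_{u\in Q}\big[\hd(\Psi_u+Z_{u,i})-\hd(\Psi_u+Z_{u,i+1})\big]\le\frac a2\sum_{u\in Q}\tr\big((\Id-\Pi)J_u\big)\le CT\xi_Q/\varepsilon_i .
\end{equation}
Each bracket in \eqref{eq:c2} is nonnegative.

\emph{Step 2: Proof of \eqref{eq:key}.} Let $\Lambda\ge1$ be chosen below, and let $V=(V_c)_c$ with $V_c=V_c(\Lambda A_0)$. The observations with precision $A_n$ reveal at most $T\log(1+\nu_n/W)$ per BS, by the power constraint. Passing from $A_0$ to $\Lambda A_0$ adds at most $T\log\Lambda$ per BS, by Lemma~\ref{lem:obs}. Together with \eqref{eq:c1}, this bounds $\MI(X;V)$.

Let $i(u,c)$ be the least $i<n$ such that $u$ and $c$ lie in one cube of $\Qc_i$, or $n$ if there is none. Take $c=c(u)$ and $i=i(u,c)$. Then $A_i$ has the same value at $u$ and at $c$. Write $Z_{u,i}=Z_u+Z'$ with $Z'$ independent of everything else. By the chain rule,
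\begin{align*}
\MI(\omega_u;Y_u)&\le\MI(\omega_u;Y_u+Z')+\MI(Z';Y_u+Z'\,|\,\omega_u,X_c)\\
&\le\MI(\omega_u;H_{uc}X_c+Z_{u,i})+\hd(\Psi_u+Z_{u,i})-\hd(\Psi_u+Z_{u,n}),
\end{align*}
where the second line uses the independence of $\Psi_u$ and $(\omega_u,X_c)$. The entropy difference telescopes into terms of \eqref{eq:c2}. Moreover, $\mmse(X_c|V_c)$ is dominated by the block diagonal matrix with blocks $(\Lambda A_i)^{-1}$. Lemma~\ref{lem:obs} thus gives
\[
\MI(\omega_u;H_{uc}X_c+Z_{u,i})\le\MI(\omega_u;V_c)+\MI(X_c;H_{uc}X_c+Z_{u,i}|V_c)\le\MI(\omega_u;V)+T\log\Big(1+\frac{g_{uc}}{\Lambda\nu_i}\Big).
\]
Hence \eqref{eq:key} holds with
\begin{equation}\label{eq:B}
\Bc=\sum_j\log\Big(\Lambda\Big(1+\frac{\nu_n}W\Big)\Big)+C\sum_{i<n}\sum_{Q\in\Qc_i}\Big(q_i\varepsilon_i+\frac{\xi_Q}{\varepsilon_i}\Big)+\sum_u\log\Big(1+\sup_c\frac{g_{uc}}{\Lambda\nu_{i(u,c)}}\Big),
\end{equation}
where the sums run over the enlarged window. Divided by the mean number of BSs, the middle term has mean at most $C\sum_ik_i^{-\delta}\le Ck_0^{-\delta}$.

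\emph{Step 3: The last term of \eqref{eq:B}.} Consider a uniformly placed user $u$. Let $z_0=\sup_cg_{uc}$. For $i\ge1$, let $z_i$ be the supremum over the clusters outside the cube of $\Qc_{i-1}$ that contains $u$. The term of $u$ is at most
\[
\log\Big(1+\frac{z_0}{\Lambda\nu_0}\Big)+\sum_{i=1}^n\log\Big(1+\frac{z_i}{\nu_i}\Big).
\]
A cluster at distance $y_c$ from $u$ has $\E g_{uc}^2\le CM^2/\lt(y_c)^2$. Let $x\ge x_0$. At most $C2^{pd}(x/s)^d$ clusters have $y_c\le2^px$, and $\lt(2^px)\ge2^{pd}\lt(x)$ for $p\ge0$. Therefore
\begin{equation}\label{eq:shell}
\sum_c\lt(\max(x,y_c))^{-2}\le C(x/s)^d\,\lt(x)^{-2}.
\end{equation}
For $i\ge1$, take $x=x_{i-1}$, and let $y$ be the distance from $u$ to the boundary of its cube in $\Qc_{i-1}$. A cluster outside that cube has $y_c\ge(y/x)\max(x,y_c)$. Bounding the supremum by the $\ell^2$ norm and using \eqref{eq:shell}, we get
\[
\E[z_i\,|\,y]/\nu_i\le C(x/y)^\beta k_i^{\eta-1/2}\le C(x/y)^\beta k_i^{-1/4}.
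\]
Since $\log(1+v)\le2\beta v^{1/(2\beta)}$ and $\E(x/y)^{1/2}\le C$, the terms with $i\ge1$ have total mean at most $Ck_0^{-1/(8\beta)}$. It remains to treat $z_0$.

In case (a), take $\Lambda=1$. Here $k_0\asymp s^{-d}$ and $\nu_0\asymp\lambda s^{(d-\beta_0)/4}$. The clusters with $y_c\le\sqrt s$ have total mean gain at most $C\lambda s^{(d-\beta_0)/2}$. For the others, \eqref{eq:shell} with $x=x_0$ gives $\sum_c\E g_{uc}^2\le CM^2s^{-d-\beta_0}=C\lambda^2s^{d-\beta_0}$. Hence $\E z_0/\nu_0\le Cs^{(d-\beta_0)/4}$. Every contribution to \eqref{eq:B} is now bounded by a constant times a positive power of $s$. As $\Gamma(s)\asymp s^{d-\beta_0}$, this proves \eqref{eq:EB}.

In case (b), $z_0$ is at most the total power $P_u=\sum_jg_{uj}$, and
\begin{equation}\label{eq:total}
\E\log\big(1+P_u/S(s)\big)\le C .
\end{equation}
Indeed, if $\beta_0<d$ then $\E P_u\le C\lambda\le CS(s)$. If $\beta_0>d$, the BSs beyond distance $\lambda^{-1/d}$ contribute mean power at most $CS(s)$. The nearer ones satisfy
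\[
\E\sum_j\log\big(1+g_{uj}/S(s)\big)\le\int_{\|y\|\le1}\log(1+C\|y\|^{-\beta_0})\,dy\le C .
\]
Take $\Lambda=\max(1,S(s)/\nu_0)$. The left side of \eqref{eq:EB} is then at most $\log\Lambda+C$, and $\nu_0\asymp I(s)$. If $I(s)\ge W$, this is at most $\log(1+\Gamma(s))+C$. If $I(s)<W$, we instead use \eqref{eq:B} with $n=0$ and $\nu_0$ replaced by $W$, which requires no noise raising and gives the same bound. Finally, $\Gamma(s)\ge1/C$ in case (b), so the second bound in \eqref{eq:EB} follows from the first.

\subsection{Proof of Theorem~\ref{thm:main}: Converse}\label{a:conv}
Take an $(r,\tau)$-code, and fix the common randomness at a value that does not increase the error probability. Tile space by clusters of side $s\ge2dL$. Let $F$ consist of the messages whose BS sets meet more than one cluster, together with all symbols transferred between different clusters. Assign each remaining message to the cluster that holds it, and assign the other users arbitrarily.

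Given $F$, the clusters are independent, as in the converse for conferencing encoders \cite{Wil}. Indeed, once the messages listed in $f$ are fixed, the event $F=f$ says that each cluster, on receiving the symbols listed in $f$, emits the symbols listed in $f$. This is an intersection of events that each concern the remaining messages of one cluster. Also, $X_c$ is a function of those messages and of $F$.

We may therefore apply Theorem~\ref{thm:cluster} for each value of $F$, with $V$ depending on that value. This gives
\begin{align*}
\sum_u\MI(\omega_u;Y_u)&\le\sum_u\big[\MI(\omega_u;F)+\MI(\omega_u;Y_u|F)\big]\\
&\le\sum_u\MI(\omega_u;F,V)-\MI(X;V|F)+T\Bc\;\le\;\Ent(F)+T\Bc .
\end{align*}
The last step uses the independence of the messages:
$\sum_u\MI(\omega_u;F,V)\le\MI((\omega_u)_u;F,V)\le\Ent(F)+\MI(X;V|F)$.

Now shift the tiling uniformly at random. A set of diameter at most $r$ is cut with probability at most $dr/s$, and a link of length $x$ with probability at most $dx/s$. So the mean of $\Ent(F)$ is at most $(dr/s)\sum_u\Ent(\omega_u)$ plus $d\tau T/s$ per BS. Apply Fano's inequality, let $T\to\infty$, average over the network and let $R\to\infty$. We obtain
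\begin{equation}\label{eq:shift}
\Big(1-\frac{dL}s\Big)\Cc\le\min\big\{\log(1+\Gamma(s))+C,\;C\,\Gamma(s)^\gamma\big\}+\frac{dL}s .
\end{equation}
Take $s=tL$ with $t=2d+\log(1+\Gamma)$. By \eqref{eq:growth},
\[
\Cc\le(1+2d/t)\big(\log(1+\Gamma)+\beta\log t+C\big)\le\log(1+\Gamma)+C\log t .
\]
This is the upper bound in \eqref{eq:high}. It implies the upper bound in \eqref{eq:low} unless $\beta_0<d$ and $L\le(2d)^{-2}$, since otherwise $\Gamma\ge1/C$. In that remaining case $\Gamma\asymp L^{d-\beta_0}$, and \eqref{eq:shift} with $s=\sqrt L$ bounds $\Cc$ by a constant times a positive power of $L$. For fixed clusters, $F$ is empty and \eqref{eq:EB} bounds $\Cc$ directly.

\subsection{Proof of Theorem~\ref{thm:main}: Achievability}\label{a:ach}
We use zero-forcing dirty paper coding \cite{CS} in clusters of side $s\ge\lambda^{-1/d}$. Write $M=\lambda s^d$, $S=S(s)$ and $I=I(s)$, and thin the users to intensity $\lambda$.

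\emph{Step 1: Selecting nodes.} We use a dyadic matching, in the spirit of \cite{AKT}. Let $s_*=\lambda^{-1/d}$ if $\beta_0>d$, and $s_*=\min(s,1)$ otherwise. Divide a cluster dyadically down to cubes of side $s_0\in[s_*,2s_*)$. Then $M_0=\lambda s_0^d\ge1$ and $S\asymp M_0/\lt(s_0)$.

In each smallest cube, form one block with equally many users and BSs, as many as possible. Then, for $i=1,2,\dots$, form as many pairs as possible from the remaining users and BSs in each cube of side $2^is_0\le s$. Each pair is a block of size one. The selection depends only on the positions.

For independent Poisson variables with mean $q$, the positive part of the difference has mean at most $\sqrt{q/2}$. So after stage $i$, on average at most $M(2\cdot2^{id}M_0)^{-1/2}$ BSs of the cluster remain. If $\theta M$ is the mean number selected in the end, then $\theta\ge1-(2M)^{-1/2}\ge1/4$.

\emph{Step 2: The determinant.} Let $H$ be the square channel matrix of the selected nodes. We claim that
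\begin{equation}\label{eq:det}
\E\log|\det H|^2\ge\theta M\log S-CM .
\end{equation}
Multiply all entries outside the blocks by $z\in\mathbb{C}$. For $|z|=1$ the law of $H$ is unchanged, and $\log|\det|$ is subharmonic in $z$. It thus suffices to prove \eqref{eq:det} for $z=0$, where the determinant is a product over the blocks.

Consider a block of size $p$ in a cube of side $x$. Its squared determinant is the product, over its rows $h$, of $\|Ph\|^2$, where $P$ projects on the orthogonal complement of the earlier rows. By Lemma~\ref{lem:Ull} and concavity, the phase average of $\log\|Ph\|^2$ is at least
\[
\log\sum_j|h_j|^2P_{jj}-C\ge\log\tr P+\sum_j\frac{P_{jj}}{\tr P}\log|h_j|^2-C .
\]
As $P$ is independent of $h$, the block contributes at least $\log p!-p\log\lt(x)-Cp$ on average, given the positions.

In a smallest cube, $\E p\ge M_0/4$, so convexity gives $\E\log p!\ge(\log M_0-C)\E p$. These blocks therefore contribute at least $\log S-C$ per selected BS. A pair formed at stage $i\ge1$ contributes at least $\log S-\log M_0-C(1+i)$. On average there are at most $M(2^{(i-1)d}M_0)^{-1/2}$ such pairs. Summing over $i$ proves \eqref{eq:det}.

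\emph{Step 3: The rate.} Factor $H$ as a lower triangular matrix, with diagonal $(a_u)$, times a unitary matrix. Send streams of power $1/4$ through the inverse of the unitary factor, and precode each stream against the earlier ones by Lemma~\ref{lem:dpc}. If $r\ge s$, every BS of the cluster can compute its input.

Alternatively, one BS holds all messages of the cluster and forwards the inputs through subtractively dithered scalar quantizers with error power $1/(4+4\Gamma(s))$. The errors are independent of the inputs, and the rate is at most $\log(1+\Gamma(s))+C$ per BS. This option needs only $\tau\ge Cs\log(2+\Gamma(s))$.

In both cases the BS signals are uncorrelated and have power at most $1/2$. Blocks that violate the power constraint have vanishing probability and are replaced by zero. Let $P_u^{\rm in}$ and $P_u^{\rm out}$ be the sums of $g_{uj}$ over the BSs inside and outside the cluster. A selected user achieves $\log(1+|a_u|^2/(4\sigma_u^2))$, where
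\[
\sigma_u^2=W+P_u^{\rm out}+\frac{P_u^{\rm in}}{1+\Gamma(s)}\le(W+I)\Big(1+\frac{P_u^{\rm out}}I\Big)\Big(1+\frac{P_u^{\rm in}}S\Big).
\]
A user at distance $y$ from the cluster boundary has $\E P_u^{\rm out}\le C(s/y)^\beta I$. Hence $\E\log(1+P_u^{\rm out}/I)\le C$ for a uniformly placed user. Also $\E\log(1+P_u^{\rm in}/S)\le C$, by \eqref{eq:total} if $\beta_0>d$ and by $\E P_u^{\rm in}\le CS$ if $\beta_0<d$. These logarithms are nonnegative, so their sum over the selected users has mean at most $CM$.

Since $\prod_u|a_u|=|\det H|$, \eqref{eq:det} gives
\[
\E\sum_{u\text{ selected}}\log\frac{|a_u|^2}{4\sigma_u^2}\ge\theta M\log\Gamma(s)-CM .
\]
Jensen's inequality for the convex function $v\mapsto\log(1+e^v)$ now yields
\begin{equation}\label{eq:ach}
\Cc\ge\theta\log\big(1+\Gamma(s)/C\big).
\end{equation}
By \eqref{eq:growth}, $\Gamma(s)\le CM^{\beta/d}$, so $(1-\theta)\log(1+\Gamma(s))\le C$. The right side of \eqref{eq:ach} is therefore at least $\log(1+\Gamma(s))-C$, and also at least $\min(1,\Gamma(s))/C$.

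\emph{Step 4: Choosing $s$.} The last two bounds settle fixed clusters, and the case $L=r$ with $s=L$.

Suppose that $L=\tau$, and let $t=C\log(2+\Gamma)$ with $C$ large. Using the quantized scheme with $s=L$ for a fraction $1/t$ of the time respects the budget, and \eqref{eq:ach} gives the lower bound in \eqref{eq:low}. If $L/t\ge\lambda^{-1/d}$, using it all the time with $s=L/t$ gives $\Cc\ge\log(1+\Gamma)-\beta\log t-C$, by \eqref{eq:growth}. If $L/t<\lambda^{-1/d}$, then $\Gamma\le Ct^\beta$ and that bound is trivial. This proves the lower bound in \eqref{eq:high}.

Finally, suppose that $L=\lambda^{-1/d}$. Then $\Gamma\le C$, and only \eqref{eq:low} needs proof. Select a single user and a single BS in every cube of side $L$ that contains both. This needs no cooperation. Here $M=1$ and $\theta=(1-e^{-1})^2$, and \eqref{eq:det} holds because $1/\lt(L)\asymp S(L)$. So \eqref{eq:ach} applies and gives $\Cc\ge\Gamma/C$.

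\begin{thebibliography}{99}
\bibitem{ABG} J.~G. Andrews, F.~Baccelli, and R.~K. Ganti, ``A tractable approach to coverage and rate in cellular networks,'' \emph{IEEE Trans. Commun.}, vol.~59, no.~11, 2011.
\bibitem{ZA} X.~Zhang and J.~G. Andrews, ``Downlink cellular network analysis with multi-slope path loss models,'' \emph{IEEE Trans. Commun.}, vol.~63, no.~5, 2015.
\bibitem{NK} V.~M. Nguyen and M.~Kountouris, ``Performance limits of network densification,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~35, no.~6, 2017.
\bibitem{AAB} A.~AlAmmouri, J.~G. Andrews, and F.~Baccelli, ``A unified asymptotic analysis of area spectral efficiency in ultradense cellular networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~2, 2019.
\bibitem{CJ} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.
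\bibitem{MOMK} A.~S. Motahari, S.~Oveis-Gharan, M.~A. Maddah-Ali, and A.~K. Khandani, ``Real interference alignment: Exploiting the potential of single antenna systems,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014.
\bibitem{NGJV} B.~Nazer, M.~Gastpar, S.~A. Jafar, and S.~Vishwanath, ``Ergodic interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~10, 2012.
\bibitem{LHA} A.~Lozano, R.~W. Heath, Jr., and J.~G. Andrews, ``Fundamental limits of cooperation,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.
\bibitem{VK} G.~Villacr\'es and T.~Koch, ``Wireless networks of bounded capacity,'' arXiv:1507.00131.
\bibitem{KNG} S.~Krishnasamy, U.~Niesen, and P.~Gupta, ``On the scaling of interference alignment under delay and power constraints,'' arXiv:1504.03246.
\bibitem{LO} C.~T. Li and A.~\"Ozg\"ur, ``Channel diversity needed for vector space interference alignment,'' \emph{IEEE Trans. Inf. Theory}, vol.~62, no.~4, 2016.
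\bibitem{KMK} B.~Kananian, M.~A. Maddah-Ali, and B.~H. Khalaj, ``$K$-user interference channel with backhaul cooperation: DoF vs.\ backhaul load trade-off,'' arXiv:1807.08646.
\bibitem{BEV} M.~Bande, A.~El~Gamal, and V.~V. Veeravalli, ``Degrees of freedom in wireless interference networks with cooperative transmission and backhaul load constraints,'' arXiv:1610.09453.
\bibitem{GK} P.~Gupta and P.~R. Kumar, ``The capacity of wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~46, no.~2, 2000.
\bibitem{PV} D.~P. Palomar and S.~Verd\'u, ``Gradient of mutual information in linear vector Gaussian channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, no.~1, 2006.
\bibitem{Zam} R.~Zamir, ``A proof of the Fisher information inequality via a data processing argument,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, no.~3, 1998.
\bibitem{Ull} D.~C. Ullrich, ``An extension of the Kahane--Khinchine inequality,'' \emph{Bull. Amer. Math. Soc.}, vol.~18, no.~1, pp.~52--54, 1988.
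\bibitem{ESZ} U.~Erez, S.~Shamai, and R.~Zamir, ``Capacity and lattice strategies for canceling known interference,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, no.~11, 2005.
\bibitem{BS} R.~Bustin and S.~Shamai, ``MMSE of `bad' codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~2, 2013.
\bibitem{ABBN} S.~Artstein, K.~M. Ball, F.~Barthe, and A.~Naor, ``Solution of Shannon's problem on the monotonicity of entropy,'' \emph{J. Amer. Math. Soc.}, vol.~17, no.~4, 2004.
\bibitem{Wil} F.~M.~J. Willems, ``The discrete memoryless multiple access channel with partially cooperating encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, no.~3, 1983.
\bibitem{CS} G.~Caire and S.~Shamai, ``On the achievable throughput of a multiantenna Gaussian broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, 2003.
\bibitem{AKT} M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady, ``On optimal matchings,'' \emph{Combinatorica}, vol.~4, no.~4, 1984.
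\end{thebibliography}

\end{document}
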